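\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Entanglement temperature and Hawking temperature: exact results on a freely falling lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does the entanglement across a black-hole horizon define the Hawking temperature $T_H$? For the lattice fields that produce the area law, the evidence has been numerical. We answer the question analytically for a scalar field on a Lema\^itre lattice, for any metric function with a non-degenerate spherical horizon and in any dimension. We use neither an expansion in time nor the adiabatic approximation. The entanglement temperature $T_{EE}$ is taken to be the ratio of redshifted heat to the change in entanglement entropy. We prove that $T_H<T_{EE}\le(1+m^2/16)\,T_H$, where $m$ is the largest wave number along the horizon in units of the inverse radial spacing. Hence $T_{EE}\to T_H$, with no fitted constant, when the radial cutoff is removed first. When all wave numbers are admitted in four dimensions, $T_{EE}=8T_H/[3(4\ln2-1)]$. We also prove that Srednicki's area-law coefficient, known numerically as $0.29543145$, equals $(4\ln2-1)/6$. The total ground-state energy, used in earlier work in place of the heat, cannot give $T_H$ for general metrics.
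\end{abstract}
\maketitle

\section{Introduction}

In statistical mechanics, temperature is the heat needed to change the entropy by one unit. A closed quantum system in a pure state has no entropy, but its parts do. One may therefore ask whether entanglement defines a temperature in the same way. Black holes give a sharp test: the horizon fixes the partition, and the surface gravity $\kappa$ fixes the expected answer, $T_H=\kappa/2\pi$ \cite{hawking}.

In the continuum, a regular stationary state is thermal outside a bifurcate horizon \cite{continuum}, and small changes of that state obey $\delta E=T_H\,\delta S$ \cite{blanco}. These results do not cover the area term in the entropy, which is the proposed source of black-hole entropy \cite{bombelli,srednicki}. That term comes from modes near the cutoff, where boost symmetry is lost.

For lattice fields the question has been studied numerically. Mukohyama, Seriu and Kodama found a temperature proportional to $T_H$ \cite{msk}. Kumar and Shankaranarayanan expanded the Hamiltonian to second order in Lema\^itre time, assumed adiabatic evolution, and compared the slopes of the total energy and the entropy \cite{ks}. For five four-dimensional black holes they reported agreement with $T_H$ at the level of $0.4\%$ to $3.6\%$. Chandran and Shankaranarayanan later found $T\approx1.26\,T_H$ for several static metrics and absorbed the factor into the definition of the energy \cite{cs}. The coefficient of the area law on the radial lattice is also known only approximately, from numerical work \cite{srednicki,lohmayer,boutivas} and from a series expansion \cite{katsinis}.

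In this work we solve the Lema\^itre model of Ref.~\cite{ks} in the limit of small lattice spacing. We prove that:
\begin{enumerate}[(i)]
\item The exterior modes of each partial wave have a Planck spectrum, with a temperature given in closed form. This holds for the exact Schr\"odinger evolution as well as for the adiabatic state.
\item The ratio of heat to change in entanglement entropy tends to $T_H$, with an explicit error bound, when the radial spacing is small compared with the wavelengths along the horizon. Among R\'enyi entropies of index $\alpha>1/2$, only the von Neumann entropy has this property.
\item In four dimensions and without an angular cutoff, the ratio is $8T_H/[3(4\ln2-1)]$ and the area-law coefficient is $(4\ln2-1)/6$.
\item The ratio formed with the total ground-state energy depends on the metric far from the horizon. The definition in Ref.~\cite{ks} must therefore be changed before a general theorem can hold.
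\end{enumerate}

Our main input is the reduced density matrix of half of a uniform harmonic chain, due to Peschel and Chung \cite{pc,eisler}. Treating transverse momentum as a mass and summing one-dimensional entropies is a familiar idea \cite{cc}. Hawking radiation on two-dimensional falling lattices was studied in Ref.~\cite{falling}. Jacobson and Parentani computed the horizon entropy with a free-fall cutoff by WKB methods \cite{jp}, and lattice versions of the Unruh effect appear in Ref.~\cite{latticeunruh}. What we add is control of the limit for the inhomogeneous, time-dependent chain, the resulting formula for the temperature, and the constants in (iii). To our knowledge these are new.

The paper is organized as follows. Section~\ref{sec:model} defines the model and the entanglement temperature. Section~\ref{sec:results} derives the results and applies them to Schwarzschild and Reissner-Nordstr\"om black holes. Section~\ref{sec:concl} discusses their scope. The estimates and integrals are in the Appendices.

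We use units with $\hbar=c=k_B=1$ and a mostly-minus signature. From here on, $c$ and $C$ denote positive constants that do not depend on the lattice spacing. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

\section{Model and Setup}
\label{sec:model}

\subsection{Motivation}

Two considerations fix the energy that should be compared with the entropy. First, $T_H$ is a temperature measured at infinity. Consider the metric
\begin{equation}
ds^2=f\,dt^2-f^{-1}dr^2-r^2d\Omega_D^2=d\tau^2-(dr+v\,d\tau)^2-r^2d\Omega_D^2,\qquad v(r)=\sqrt{1-f(r)} .
\end{equation}
The Lema\^itre observers fall with $dr/d\tau=-v$. An outgoing light ray of energy $E$ in their frame has $p^\tau=E$ and $p^r=(1-v)E$. Its Killing energy is $p^\tau-v(p^r+vp^\tau)=(1-v)E$. Local energy sent outwards therefore carries the weight $1-v$.

Second, for oscillators with frequencies $\omega_i$ and occupations $\nu_i$, the excitation energy changes by $\sum\omega_i\,d\nu_i+\sum\nu_i\,d\omega_i$. The microcanonical temperature $\partial E/\partial S$ is taken at fixed spectrum, so it involves only the first sum, the heat. The distinction matters here because a falling lattice stretches.

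\subsection{Model}

Let $D\ge1$. Let $f$ be smooth, with $f(r_h)=0$, $f'(r_h)=2\kappa>0$ and $f>0$ for $r>r_h$. We label each falling shell by its radius $x$ at $\tau=0$, so that $\partial_\tau r=-v(r)$ and $r(0,x)=x$. The line element takes the Lema\^itre form
\begin{equation}
ds^2=d\tau^2-\lambda^2dx^2-r^2d\Omega_D^2,\qquad \lambda=\partial_xr=v(r)/v(x).
\end{equation}
A massless real scalar field $\Phi$ lives between Dirichlet walls at $x_-<r_h<x_+$. We work on a closed time interval $[0,\tau_*]$ during which $r>0$ and $f<1$ throughout the box, and the outer wall stays outside the horizon.

The shell $x_h(\tau)$ that is crossing the horizon obeys $\dot x_h=v(x_h)$. Its stretch factor satisfies
\begin{equation}
\lambda_h(\tau)=1/v(x_h),\qquad \dot\lambda_h/\lambda_h=-v'(x_h),\qquad \lambda_h(0)=1,\qquad \dot\lambda_h(0)=\kappa .
\label{stretch}
\end{equation}

We expand $\Phi$ in real hyperspherical harmonics, whose degeneracy is $d_l\sim2l^{D-1}/(D-1)!$. We place sites at $x_j=x_-+jb$, with $j=1,\dots,N$ and $b=(x_+-x_-)/(N+1)$. Put $w=r^D\lambda$, $q_j=\sqrt{w_j}\,\Phi_j$ and $\gamma_j=\dot w_j/2w_j$. The Lagrangian of one partial wave is $\frac b2\sum_j(\dot q_j-\gamma_jq_j)^2-\frac1{2b}\,q\cdot Kq$, where
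\begin{equation}
q\cdot Kq=\sum_j\Big(\frac{w}{\lambda^2}\Big)_{j+\frac12}\Big(\frac{q_{j+1}}{\sqrt{w_{j+1}}}-\frac{q_j}{\sqrt{w_j}}\Big)^2+\sum_j\frac{\zeta^2r_h^2}{r_j^2}\,q_j^2,
\qquad \zeta=\frac{b\sqrt{l(l+D-1)}}{r_h}.
\label{K}
\end{equation}
The Legendre transformation gives
\begin{equation}
H_{\rm full}=H+\frac12\sum_j\gamma_j(q_jp_j+p_jq_j),\qquad H=\frac1{2b}\,(p\cdot p+q\cdot Kq).
\end{equation}
Here $H$ is the energy measured by the falling observers. Its continuum form is the Hamiltonian that Ref.~\cite{ks} expands to second order in time.

We treat two states. The adiabatic state $\Psi_{GS}(\tau)$ is the ground state of $H(\tau)$. The exact state $\Psi(\tau)$ evolves from $\Psi_{GS}(0)$ under $H_{\rm full}$.

\subsection{Important observations}

First, the midpoint of some bond crosses the horizon at time intervals of order $b$. All quantities at time $\tau$ are evaluated at the nearest such instant, with the chain cut at that bond. We label the sites by their distance $y\in\mathbb Z+\frac12$ from the cut, with $y>0$ outside. The R\'enyi entropy of the exterior is $S_l^{(\alpha)}$, and $S_l=S_l^{(1)}$ is the von Neumann entropy.

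Second, put $R=(1-v)/b$ outside the horizon and $R=0$ elsewhere. The redshifted exterior energy is
\begin{equation}
H_{\rm out}=\tfrac12\,(p\cdot Rp+q\cdot K_Rq),
\end{equation}
where $K_R$ is obtained by multiplying each term of Eq.~(\ref{K}) by the value of $R$ on its bond or site. The cut bond has weight zero, so $H_{\rm out}$ acts on the exterior alone. Its frequencies $\omega_{l0}<\omega_{l1}<\dots$ are the eigenvalues of the exterior matrix
\begin{equation}
h=(R^{1/2}K_RR^{1/2})^{1/2}.
\end{equation}
We write $\nu_{li}$ for the mean occupation of mode $i$.

Third, we keep the partial waves in a band $0<\zeta_1\le\zeta\le\zeta_2$. The natural variable is
\begin{equation}
m=\zeta\,\lambda_h(\tau),
\end{equation}
the wave number along the horizon multiplied by the proper radial spacing $\lambda_hb$. The band is then $m_1\le m\le m_2$.

Fourth, between the times $\tau$ and $\tau+\epsilon$, the heat taken up by the lowest $J$ modes and the change in entropy are
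\begin{equation}
\Delta Q_J=\sum_{l\in{\rm band}}d_l\sum_{i<J}\omega_{li}(\tau)\,[\nu_{li}(\tau+\epsilon)-\nu_{li}(\tau)],\qquad
\Delta S=\sum_{l\in{\rm band}}d_l\,[S_l(\tau+\epsilon)-S_l(\tau)].
\end{equation}
We define the {\it entanglement temperature} by
\begin{equation}
T_{EE}=\lim_{\epsilon\to0}\ \lim_{J\to\infty}\ \lim_{b\to0}\ \frac{\Delta Q_J}{\Delta S}.
\label{TEE}
\end{equation}
This counts every mode whose redshifted frequency stays finite as $b\to0$. Replacing $S_l$ by $S_l^{(\alpha)}$ defines $T_{EE}^{(\alpha)}$.

Fifth, we use the following known solution of the uniform chain. For $m>0$, define $k\in(0,1)$ by $m^2=(1-k)^2/k$. Let $I$ and $I'$ be the complete elliptic integrals of the first kind with moduli $k$ and $\sqrt{1-k^2}$. Put
\begin{equation}
\eta=\pi I'/I,\qquad \bar\nu_i(m)=\frac1{e^{(2i+1)\eta}-1},\qquad i=0,1,2,\dots
\end{equation}
The parameter $\eta$ increases from $0$ to $\infty$ with $m$. Take the ground state of the infinite chain $\frac12\sum_y[p_y^2+m^2q_y^2+(q_{y+1}-q_y)^2]$. Its restriction to $y>0$ is proportional to $\exp(-4\sqrt k\,I'\,\mathcal B)$, where
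\begin{equation}
\mathcal B=\frac12\sum_{y>0}\Big[y\,(p_y^2+m^2q_y^2)+(y+\tfrac12)(q_{y+1}-q_y)^2\Big],
\label{boost}
\end{equation}
and the single-particle levels of $4\sqrt k\,I'\mathcal B$ are $(2i+1)\eta$. See Ref.~\cite{pc} and Eqs.~(27)--(30) of Ref.~\cite{eisler}. We write $s_\alpha(m)$ for the R\'enyi entropy of this state. The von Neumann entropy is half of Eq.~(46) of Ref.~\cite{eisler}:
\begin{equation}
s(m)=\frac{(1+k^2)\,II'}{6\pi}+\frac1{12}\ln\frac{k}{4(1-k^2)} .
\label{s}
\end{equation}

\section{Results and Discussions}
\label{sec:results}

\subsection{Temperature of a partial wave}

Let $M(\cdot,\cdot)$ be the arithmetic-geometric mean, and define
\begin{equation}
T(m)=\frac{\kappa}{4\sqrt k\,I'}=T_H\,M\Big(1,\sqrt{1+m^2/4}\Big).
\label{Tm}
\end{equation}
The second form follows from Gauss's formula $I'=\pi/[2M(1,k)]$ and one step of the mean applied to $(k^{-1/2},k^{1/2})$. Since $1<M(1,a)\le(1+a)/2$ for $a>1$,
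\begin{equation}
T_H<T(m)\le T_H\,(1+m^2/16).
\label{Tbound}
\end{equation}

\begin{theorem}
\label{th1}
Let $b\to0$ and $l\to\infty$ with $\zeta\lambda_h\to m>0$. In both $\Psi_{GS}$ and $\Psi$, for every $i$ and every $\alpha>1/2$,
\begin{equation}
\omega_{li}\to\bar\omega_i=(2i+1)\,\eta\,T(m),\qquad
\nu_{li}\to\bar\nu_i=\frac1{e^{\bar\omega_i/T(m)}-1},\qquad
S_l^{(\alpha)}\to s_\alpha(m).
\end{equation}
\end{theorem}

\pf We regard matrices as operators on square-summable sequences in $y$, and extend $K$ by the identity beyond the walls. Then $c\le K\le C$, and $K$ converges entrywise to $\lambda_h^{-2}$ times the coupling matrix of the uniform chain of mass $m$. As $K$ is tridiagonal, it converges strongly. So do the ground-state covariances $\frac12K^{\mp1/2}$. By Lemma~\ref{adiabatic} (Appendix~\ref{appA}), the covariances of $\Psi$ have the same limits.

Since $-v'(r_h)=\kappa$, we have $R_y\to\kappa\lambda_hy$ at fixed $y>0$. After the rescaling $q\to\lambda_h^{1/2}q$, $p\to\lambda_h^{-1/2}p$, the limiting state is the ground state of the uniform chain, and the coefficients of $H_{\rm out}$ tend to those of $\kappa\mathcal B$.

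We must show that the normal modes converge too. Let $Y$ be multiplication by $y>0$. The function $1-v$ is positive outside the horizon and has a simple zero on it, so $cY\le R\le CY$ on the exterior sites. Equation~(\ref{K}) gives $cR\le K_R\le CR$. Hence
\begin{equation}
cY^2\le h^2\le CY^2,\qquad c\,(i+\tfrac12)\le\omega_{li}\le C\,(i+\tfrac12).
\label{hbound}
\end{equation}
Extend $h$ by $Y$ beyond the outer wall. This only adds eigenvalues larger than $c/b$.

The tridiagonal operators $A_b=Y^{-1}h^2Y^{-1}$ lie between $c$ and $C$ and converge entrywise, so $A_b^{-1}$ converges strongly. Because $Y^{-1}$ is compact, $h^{-2}=Y^{-1}A_b^{-1}Y^{-1}$ converges in norm. The limit has the simple eigenvalues $\bar\omega_i^{-2}$. Therefore $\omega_{li}\to\bar\omega_i$, and the normalized eigenvectors $u_i$ converge for a suitable choice of signs.

The vectors $Yu_i=\omega_{li}^2A_b^{-1}Y^{-1}u_i$ then converge in norm, and so do $R^{\pm1/2}u_i$. We may thus take the limit in
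\begin{equation}
2\omega_{li}\,(\nu_{li}+\tfrac12)=\big\langle(u_i\cdot R^{1/2}p)^2\big\rangle+\omega_{li}^2\big\langle(u_i\cdot R^{-1/2}q)^2\big\rangle ,
\end{equation}
which gives $\nu_{li}\to\bar\nu_i$. The entropies converge by Lemma~\ref{entropy}(b,c) (Appendix~\ref{appB}). \eop

\subsection{Entanglement temperature}

\begin{theorem}
\label{th2}
Let $D\ge1$, $0\le\tau<\tau_*$ and $\dot\lambda_h(\tau)\ne0$. In both $\Psi_{GS}$ and $\Psi$, the limit (\ref{TEE}) exists and equals
\begin{equation}
T_{EE}=\frac{\int_{m_1}^{m_2}m^D\,T(m)\,s'(m)\,dm}{\int_{m_1}^{m_2}m^D\,s'(m)\,dm}.
\label{main}
\end{equation}
Consequently
\begin{equation}
T_H<T_{EE}\le T_H\Big(1+\frac{m_2^2}{16}\Big),\qquad \lim_{m_2\to0}T_{EE}=T_H .
\label{mainbound}
\end{equation}
For $\alpha>1/2$,
\begin{equation}
\lim_{m_2\to0}T_{EE}^{(\alpha)}=\frac{2\alpha}{1+\alpha}\,T_H .
\label{renyi}
\end{equation}
In $\Psi_{GS}$ the same results hold if the heat is summed over all exterior modes before $b\to0$.
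\end{theorem}

By Eq.~(\ref{stretch}), the condition $\dot\lambda_h\neq0$ always holds near $\tau=0$. It holds at all times if $f'>0$ outside the horizon.

\medskip
\pf Theorem~\ref{th1} holds along every convergent sequence of $\zeta$ in the band, and its limits are continuous in $\zeta$. The convergence is therefore uniform on the band, and the sums over $l$ become Riemann integrals. With $m=\zeta\lambda_h(\tau)$ and $m_\epsilon=\zeta\lambda_h(\tau+\epsilon)$,
\begin{equation}
\lim_{J\to\infty}\lim_{b\to0}\frac{\Delta Q_J}{\Delta S}
=\frac{\int_{\zeta_1}^{\zeta_2}d\zeta\,\zeta^{D-1}\sum_i\bar\omega_i(m)\,[\bar\nu_i(m_\epsilon)-\bar\nu_i(m)]}
{\int_{\zeta_1}^{\zeta_2}d\zeta\,\zeta^{D-1}\,[s(m_\epsilon)-s(m)]}.
\end{equation}
The series and their derivatives converge exponentially fast. We divide the numerator and denominator by $\epsilon$ and use $dm_\epsilon/d\epsilon=\zeta\dot\lambda_h$.

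The entropy of a thermal oscillator has derivative $\ln(1+1/\nu)$ with respect to its occupation $\nu$. Hence
\begin{equation}
T(m)\,s'(m)=T(m)\sum_i(2i+1)\,\eta\,\bar\nu_i'(m)=\sum_i\bar\omega_i\,\bar\nu_i'(m).
\end{equation}
This proves Eq.~(\ref{main}). It also shows that $s'<0$, so $T_{EE}$ is an average of $T(m)$ with a positive weight. Equation~(\ref{mainbound}) now follows from Eq.~(\ref{Tbound}).

For the R\'enyi entropy, $s_\alpha'$ replaces $s'$ in the denominator of Eq.~(\ref{main}). Put $\mathcal E(\eta)=\sum_i(2i+1)\bar\nu_i$. Then
\begin{equation}
\frac{ds}{d\eta}=\eta\,\frac{d\mathcal E}{d\eta},\qquad
\frac{ds_\alpha}{d\eta}=\frac{\alpha\,[\mathcal E(\eta)-\mathcal E(\alpha\eta)]}{1-\alpha}<0 .
\label{dsdeta}
\end{equation}
As $\eta\to0$, the expressions $\eta^2\mathcal E$ and $\eta^3d\mathcal E/d\eta$ are Riemann sums with limits $\pi^2/12$ and $-\pi^2/6$. Thus $s'/s_\alpha'\to2\alpha/(1+\alpha)$ as $m\to0$, which gives Eq.~(\ref{renyi}).

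Finally, in $\Psi_{GS}$, Lemma~\ref{tail} (Appendix~\ref{appC}) and Eq.~(\ref{hbound}) bound the contribution of all modes $i\ge J$ by $C/J$ per partial wave, uniformly in $b$. Here a mode that is absent at the later time is assigned zero occupation. This proves the last statement. \eop

Reference~\cite{ks} left open how the R\'enyi index should be fixed. By Eq.~(\ref{renyi}), agreement with $T_H$ selects $\alpha=1$.

\subsection{Area law and the full angular spectrum}

\begin{theorem}
\label{th3}
(a) For $D\le3$, the entropy of $\Psi_{GS}$, summed over all $l$, satisfies
\begin{equation}
\sum_{l\ge0}d_lS_l=[c_D+o(1)]\Big(\frac{r_h}{\lambda_hb}\Big)^D,\qquad
c_D=\frac2{(D-1)!}\int_0^\infty m^{D-1}s(m)\,dm .
\label{area}
\end{equation}
(b) In four dimensions,
\begin{equation}
c_2=\frac{4\ln2-1}{6}=0.29543145\ldots
\label{c2}
\end{equation}
On Srednicki's flat-space lattice, with $n$ of $N$ sites traced out, $S/(n+\frac12)^2\to c_2$ whenever $n\to\infty$ and $N-n\to\infty$.

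\noindent(c) For $D=2$, as $m_1\to0$ and $m_2\to\infty$ in Eq.~(\ref{main}),
\begin{equation}
T_{EE}\to\frac{8}{3(4\ln2-1)}\,T_H\approx1.504\,T_H .
\label{full}
\end{equation}
\end{theorem}

\pf For $l\ge1$, Lemma~\ref{entropy}(a) applies with $\mu=c\zeta$ and gives $S_l\le C\min(\zeta^{-1/2},\zeta^{-7/2})$. This is integrable against $\zeta^{D-1}d\zeta$ for $D\le3$. For $l=0$, the discrete Poincar\'e inequality gives $\mu=cb$, so $S_0\le Cb^{-1/2}$ is negligible. Part (a) follows from Theorem~\ref{th1} by dominated convergence.

Srednicki's lattice is Eq.~(\ref{K}) with $D=2$, $\lambda=1$, $r_j=jb$ and $r_h=(n+\frac12)b$, with sums over $j\ge1$ and $q_{N+1}=0$. Parts (a) and (b) of Lemma~\ref{entropy} need a lower bound only on the sites $j\le n+1$. They therefore apply with $\mu=c\zeta$ for $l\ge1$, whatever the value of $N$. For $l=0$, the Cauchy-Schwarz inequality gives
\begin{equation}
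(q_j/j)^2\le(q\cdot Kq)\sum_{i\ge j}(i+\tfrac12)^{-2}\le (q\cdot Kq)/j ,
\end{equation}
so $\mu=1/(n+1)$ is admissible. The same dominated convergence argument then applies.

Appendix~\ref{appD} evaluates $c_2$ and shows that $-\int_0^\infty m^2Ts'\,dm=\frac49T_H$. Integration by parts gives $-\int_0^\infty m^2s'\,dm=c_2$. This proves (b) and (c). \eop

The value (\ref{c2}) agrees with the published numerical values $0.30$ \cite{srednicki}, $0.295431$ \cite{lohmayer} and $0.29543145$ \cite{boutivas} to all the digits quoted.

Equations~(\ref{mainbound}) and (\ref{full}) show that the order in which the cutoffs are removed matters. Without an angular cutoff, a finite fraction of the entropy lies in waves with $m$ of order one, and these are hotter than $T_H$ however small $b$ is. The ratio $T_{EE}/T_H$ is nevertheless the same for all metrics. A metric-independent factor was also seen in Ref.~\cite{cs}. That work uses a different setup and energy, and we do not derive its value $1.26$.

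\subsection{Total ground-state energy}

We now show why the heat cannot be replaced by the total energy $E_l=\mathrm{Tr}\,K^{1/2}/2b$. The strong convergence used in Theorem~\ref{th1} holds around every interior point of the box, and the diagonal entries of $K^{1/2}$ are bounded. Hence
\begin{equation}
b^2E_l\to e(\tau)=\frac12\int_{x_-}^{x_+}dx\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\varpi,\qquad
\varpi^2=\frac{4\sin^2(\theta/2)}{\lambda^2}+\frac{\zeta^2r_h^2}{r^2}.
\end{equation}
At $\tau=0$ we have $\lambda=1$, $\dot\lambda=-v'$ and $\dot r=-v$, so
\begin{equation}
\dot e(0)=\frac12\int dx\int\frac{d\theta}{2\pi}\,\frac{4\sin^2(\theta/2)\,v'+\zeta^2r_h^2\,v/x^3}{\varpi}.
\end{equation}
Add to $v$ a small bump $\delta v\ge0$ supported strictly between $r_h$ and $x_+$. After an integration by parts, $\dot e(0)$ changes by
\begin{equation}
\frac12\int dx\,\delta v\int\frac{d\theta}{2\pi}\,\frac{\zeta^4r_h^4}{x^5\varpi^3}>0 .
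\end{equation}
The surface gravity and the limiting slope of the entropy do not change. Thus, on any band, no normalization independent of $f$ makes the ratio of the two slopes tend to $T_H$ for all metrics.

There is a second difference from Ref.~\cite{ks}. By Eqs.~(\ref{stretch}) and (\ref{area}), the leading term of the entropy initially decreases, at the logarithmic rate $D\kappa$. If the cut is instead held at a fixed site, Lemma~\ref{entropy} applies with $m=\zeta\lambda r_h/r$, and the rate of decrease is $D(\kappa+1/r_h)$. Reference~\cite{ks} reports an increase. It uses a different difference scheme, and we have not repeated its computation.

\subsection{Schwarzschild and Reissner-Nordstr\"om black holes}

For the Schwarzschild black hole in $D+2\ge4$ dimensions, $f=1-(r_h/r)^{D-1}$. Equation~(\ref{stretch}) gives
\begin{equation}
\lambda_h=\Big[1+\frac{(D+1)\tau}{2r_h}\Big]^{\frac{D-1}{D+1}} .
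\end{equation}
In four dimensions the leading term of the entropy, to all orders in Lema\^itre time, is therefore
\begin{equation}
S\simeq\frac{4\ln2-1}{6}\,\frac{r_h^2}{b^2}\Big(1+\frac{3\tau}{2r_h}\Big)^{-2/3}.
\end{equation}

For the four-dimensional Reissner-Nordstr\"om black hole of charge $\chi r_h$, we have $f=(1-r_h/r)(1-\chi^2r_h/r)$. In both families $f'>0$ outside the horizon, so Theorem~\ref{th2} holds at all times in $[0,\tau_*)$. It covers every $|\chi|<1$, arbitrarily close to extremality. Table~\ref{tab} collects the temperatures.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Black hole & $4\pi r_hT_{EE}$ as $m_2\to0$ & $4\pi r_hT_{EE}$ for all $m$, $D=2$\\ \hline
Schwarzschild & $D-1$ & $8/[3(4\ln2-1)]$\\
Reissner-Nordstr\"om & $1-\chi^2$ & $8(1-\chi^2)/[3(4\ln2-1)]$\\
General $f$ & $r_hf'(r_h)$ & $8r_hf'(r_h)/[3(4\ln2-1)]$\\ \hline
\end{tabular}
\caption{Exact entanglement temperatures. The middle column equals $4\pi r_hT_H$.}
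\label{tab}
\end{table}

\section{Conclusions and outlook}
\label{sec:concl}

We have derived the Clausius relation $\delta Q=T_H\,\delta S$ for the area term of the entanglement entropy on a falling lattice. It holds for every non-degenerate spherical horizon of the form considered, in any dimension, when the radial cutoff is removed before the angular one. The surface gravity enters through the redshift, and the factor $2\pi$ comes from the entanglement spectrum. For any other ratio of the cutoffs, Eq.~(\ref{main}) gives the exact correction. The adiabatic approximation is not needed, since the exact evolution gives the same limits.

The results have three limitations. First, $H_{\rm out}$ weights local energy with the redshift of outgoing light. It is not the full Killing Hamiltonian of the Lema\^itre slice, which weights ingoing waves differently. Second, the temperature theorems concern $l$ of order $r_h/b$, the partial waves that carry the area law. They say nothing about the waves of fixed $l$ that carry the Hawking flux to infinity. Third, the background is fixed, and the constants (\ref{c2}) and (\ref{full}) belong to the nearest-neighbour radial lattice. Extending the analysis to fixed $l$ and to a shrinking horizon remains open.

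\appendix

\section{Exact time evolution}
\label{appA}

\begin{lemma}
\label{adiabatic}
Uniformly on the band and on $[0,\tau_*]$, the covariance matrices of $\Psi$ and $\Psi_{GS}$ differ by $O(b)$ in operator norm.
\end{lemma}

\pf We adapt the integration by parts used in adiabatic theorems \cite{kato}. Let $\Omega=K^{1/2}$. The spectrum of $K$ lies in a fixed compact subset of $(0,\infty)$, and the time derivatives of $K$ are bounded. By the holomorphic functional calculus, the powers of $\Omega$ and their time derivatives are bounded uniformly in $b$.

The Heisenberg equations are $\dot q=p/b+\gamma q$ and $\dot p=-Kq/b-\gamma p$. For $a=(\Omega^{1/2}q+i\Omega^{-1/2}p)/\sqrt2$ they give
\begin{equation}
\dot a=\mathcal G\,a+L_s\,a^\dagger,\qquad \mathcal G=-i\Omega/b+L_a .
\end{equation}
Here $L_s$ and $L_a$ are the symmetric and antisymmetric parts of the real matrix $L=(\partial_\tau\Omega^{1/2})\Omega^{-1/2}+\Omega^{1/2}\gamma\,\Omega^{-1/2}$.

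Write $a(\tau)=Ua(0)+Va^\dagger(0)$, so that $\dot U=\mathcal GU+L_s\bar V$ and $\dot V=\mathcal GV+L_s\bar U$. Since $\mathcal G$ is anti-Hermitian, Gronwall's inequality bounds $\|U\|$ and $\|V\|$ uniformly in $b$.

The matrix $\Lambda=\int_0^\infty e^{-t\Omega}L_se^{-t\Omega}dt$ solves $\Omega\Lambda+\Lambda\Omega=L_s$, and both $\Lambda$ and $\dot\Lambda$ are bounded. For $V_1=V+ib\Lambda\bar U$ we find
\begin{equation}
\dot V_1=\mathcal GV_1+(L_s-\Omega\Lambda-\Lambda\Omega)\bar U+O(b)=\mathcal GV_1+O(b),\qquad V_1(0)=O(b).
\end{equation}
Hence $\|V\|=O(b)$. The correlation matrices $\langle a_ja_{j'}\rangle=(UV^T)_{jj'}$ and $\langle a_j^\dagger a_{j'}\rangle=(\bar VV^T)_{jj'}$ are then $O(b)$ in norm. Both vanish in $\Psi_{GS}$. \eop

\section{Convergence of the entropy}
\label{appB}

The subscripts $-$ and $+$ refer to the sites $j\le n$ and $j>n$.

\begin{lemma}
\label{entropy}
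Let $K$ be a positive definite tridiagonal $N\times N$ matrix with $|K_{n,n+1}|\le C$ and $q\cdot Kq\ge\mu^2\sum_{j\le n+1}q_j^2$.
\begin{enumerate}[(a)]
\item For each $0<\beta<\min(\alpha,1)$, the ground state obeys $S^{(\alpha)}\le C\mu^{-4\beta}$, with $C$ independent of $n$, $N$ and $\mu$.
\item Let $n\to\infty$ and $N-n\to\infty$ at fixed $\mu$. Suppose that the entries of $K$, labelled from the cut, tend to a positive multiple of those of the uniform chain of mass $m$. Then $S^{(\alpha)}\to s_\alpha(m)$.
\item Suppose also that $c\le K\le C$ and $\alpha>1/2$. Then (b) holds for all pure Gaussian states whose covariance matrix is within $O(1/N)$ of that of the ground state in norm.
\end{enumerate}
\end{lemma}

\pf Write the symplectic eigenvalues of the reduced state as $\frac12\sqrt{1+t_i}$, with $t_1\ge t_2\ge\dots\ge0$. Then $S^{(\alpha)}=\sum_iF_\alpha(t_i)$, where $F_\alpha(t)$ is the entropy of a thermal oscillator with occupation $(\sqrt{1+t}-1)/2$. It satisfies $F_\alpha(t)\le Ct^\beta$ for all $t\ge0$. In the ground state, the $t_i$ are the eigenvalues of $\mathcal T=XP-1$, where $X=(K^{-1/2})_{--}$ and $P=(K^{1/2})_{--}$.

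(a) Let $G(z)=(K+z)^{-1}$ and $g(z)=(K_{--}+z)^{-1}e_n$, where $e_n$ is the unit vector at site $n$. Block inversion gives
\begin{equation}
\delta(z)\equiv G_{--}(z)-(K_{--}+z)^{-1}=K_{n,n+1}^2\,G_{n+1,n+1}(z)\,g(z)g(z)^T .
\end{equation}
We insert this in $K^{-1/2}=\frac2\pi\int_0^\infty G(\rho^2)\,d\rho$ and $K^{1/2}=\frac2\pi\int_0^\infty[1-\rho^2G(\rho^2)]\,d\rho$, and obtain
\begin{equation}
\mathcal T=(X-K_{--}^{-1/2})K_{--}^{1/2}+X(P-K_{--}^{1/2})
=\frac2\pi\int_0^\infty\big[\delta(\rho^2)K_{--}^{1/2}-\rho^2X\,\delta(\rho^2)\big]\,d\rho .
\label{Tint}
\end{equation}
Here $K_{--}^{\pm1/2}$ are powers of the block $K_{--}$.

Inversion reverses operator order. For $z>0$ the hypothesis therefore bounds both $G_{--}$ and $G_{n+1,n+1}$ by $(\mu^2+z)^{-1}$. In particular, $\|X\|\le1/\mu$. For $\mathrm{Re}\,z\ge0$ and $t\ge0$ we have $|t+z|\ge(t+|z|)/\sqrt2$. The spectral theorem then gives
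\begin{equation}
|G_{n+1,n+1}(z)|,\ \|g(z)\|\le\frac{\sqrt2}{\mu^2+|z|},\qquad
\|K_{--}^{1/2}g(z)\|\le\frac{\sqrt2}{(\mu^2+|z|)^{1/2}} .
\end{equation}
So the integrand in Eq.~(\ref{Tint}) has rank at most two and norm at most $C\mu^{-1}(\mu^2+|\rho|^2)^{-2}$ for $|\arg\rho|\le\pi/4$.

After the substitution $\rho=\mu e^u$, the integrand is analytic for $|\mathrm{Im}\,u|\le\pi/4$ and bounded there by $C\mu^{-4}e^{-|\mathrm{Re}\,u|}$. For such a function, the trapezoidal rule with $2j+1$ nodes and step $j^{-1/2}$ has error at most $C\mu^{-4}e^{-c\sqrt j}$ \cite{stenger}. The trapezoidal sum has rank at most $4j+2$, so the singular values of $\mathcal T$ obey $\sigma_i\le C\mu^{-4}e^{-c\sqrt i}$. Weyl's inequality $t_1\cdots t_i\le\sigma_1\cdots\sigma_i$ \cite{gk} gives, with a smaller $c$,
\begin{equation}
t_i\le C\mu^{-4}e^{-c\sqrt i}.
\label{decay}
\end{equation}
Summing $Ct_i^\beta$ proves (a).

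(b) Extend the matrices by $\mu^2$ times the identity. Then $K$ and $K_{--}$ converge on finitely supported vectors to bounded operators, and hence in the strong resolvent sense. For each $\rho>0$, the number $G_{n+1,n+1}$ converges, and the vectors $g$ and $K_{--}^{1/2}g$ converge in norm. By dominated convergence $X$ converges strongly, and then Eq.~(\ref{Tint}) shows that $\mathcal T$ converges in norm to the corresponding operator of the uniform chain.

Nonzero eigenvalues of compact operators are continuous under norm limits \cite{gk}. Each $t_i$ therefore converges to its value in the uniform chain. Equation~(\ref{decay}) allows the limit to be taken in the sum.

(c) Let $\Gamma$ be the covariance matrix, $\Sigma$ the symplectic form and $\mathcal J=2\Sigma\Gamma$. Purity means $\mathcal J^2=-1$. Thus
\begin{equation}
-\mathcal J_{--}^2-1=\mathcal J_{-+}\mathcal J_{+-},
\end{equation}
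and this matrix has the eigenvalues $t_i$, each twice. The left side differs from $\mathcal T^T\oplus\mathcal T$ by $O(1/N)$ in norm, so each $t_i$ has the same limit as in (b).

The block $G_{-+}(\rho^2)$ has rank at most one and norm at most $C(c+\rho^2)^{-2}$. The blocks $(K^{\pm1/2})_{-+}$ therefore have bounded trace norm. The correction to $\mathcal J$ has norm $O(1/N)$ and rank at most $2N$, so its trace norm is bounded too. The inequalities of Weyl and Horn \cite{gk}, followed by Cauchy-Schwarz, give
\begin{equation}
\sum_it_i^{1/2}\le\big(\|\mathcal J_{-+}\|_1\,\|\mathcal J_{+-}\|_1\big)^{1/2}\le C .
\end{equation}
Hence $t_i\le C/i^2$. Choosing $\beta>1/2$ gives a summable bound on $F_\alpha(t_i)$. \eop

\section{High-frequency exterior modes}
\label{appC}

\begin{lemma}
\label{tail}
In $\Psi_{GS}$, $\sum_i\omega_{li}^2\nu_{li}\le C$, uniformly on the band and on $[0,\tau_*]$.
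\end{lemma}

\pf We drop the index $l$. Let $\Omega=K^{1/2}$, and let $\Pi$ be the restriction to exterior sites. The annihilation operator of mode $i$ is $u_i\cdot(hR^{-1/2}\Pi q+iR^{1/2}\Pi p)/\sqrt{2\omega_i}$. Using $p\Psi_{GS}=i\Omega q\Psi_{GS}$ and $\langle qq^T\rangle=\frac12\Omega^{-1}$, we find
\begin{equation}
\nu_i=\frac{\|u_i^TZ\|^2}{4\omega_i},\qquad Z=(R^{1/2}\Pi\,\Omega-hR^{-1/2}\Pi)\,\Omega^{-1/2}.
\end{equation}
Direct multiplication gives
\begin{equation}
hZ+Z\,\Omega^{1/2}R\,\Omega^{1/2}=-R^{1/2}\Pi W\Omega^{-1/2},\qquad W=K_R-\Omega R\Omega .
\end{equation}
Since $\Omega^{1/2}R\,\Omega^{1/2}\ge0$, it follows that $\|u_i^TZ\|\le\omega_i^{-1}\|u_i^TR^{1/2}\Pi W\Omega^{-1/2}\|$. Also, $h^2\ge cR^2$ implies $h\ge\sqrt c\,R$. Therefore
\begin{equation}
\sum_i\omega_i^2\nu_i\le\tfrac14\,\|h^{-1/2}R^{1/2}\Pi W\Omega^{-1/2}\|_2^2\le C\,\|W\|_2^2 .
\end{equation}

Now $W=\big(K_R-\frac12\{K,R\}\big)+\frac12[\Omega,[\Omega,R]]$. In an eigenbasis of $K$, the entries of $[\Omega,[\Omega,R]]$ are those of $[K,[K,R]]$ divided by $(\Omega_a+\Omega_{a'})^2\ge c$. It is thus enough to bound the Hilbert-Schmidt norms of $K_R-\frac12\{K,R\}$ and $[K,[K,R]]$.

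Both matrices are banded. Their entries are bounded, because they involve $R$ only through its bounded differences. Their entries vanish wherever the coefficients in Eq.~(\ref{K}) are constant and $R$ is linear. Except within two sites of the cut or the walls, those coefficients and the differences of $R$ vary by $O(b)$ from one site to the next. So $O(1)$ entries are of order one, and the other $O(1/b)$ nonzero entries are $O(b)$. Both norms are bounded. \eop

\section{The two four-dimensional integrals}
\label{appD}

\subsection{Entropy}

Since $m^2=k^{-1}+k-2$, we have $c_2=\int_0^1(k^{-2}-1)\,s\,dk$, with $s$ given by Eq.~(\ref{s}). We integrate its two terms over $[k_0,1]$ and let $k_0\to0$.

The elliptic term is a total derivative, as suggested by the recurrences for moments of $II'$ \cite{wan}. Let $\vartheta=k\,d/dk$. Both $I$ and $I'$ solve $\vartheta[(1-k^2)\vartheta\phi]=k^2\phi$. The functions
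\begin{equation}
y_0=II',\qquad y_1=(1-k^2)\,\vartheta y_0,\qquad y_2=(1-k^2)^2\,(\vartheta I)(\vartheta I')
\end{equation}
therefore satisfy $\vartheta y_1=2k^2y_0+2y_2/(1-k^2)$ and $\vartheta y_2=k^2y_1$. It follows that
\begin{equation}
\frac{d\mathcal F}{dk}=-\frac{1-k^4}{k^2}\,II',\qquad
\mathcal F=\frac{(1-k^2)^2y_0+(1-k^2)y_1+2y_2}{k}.
\end{equation}
At $k=1$, $I'$ is regular and $I$ has a logarithmic singularity, so $\mathcal F\to0$. Near $k=0$, $I=\pi/2+O(k^2)$ and $I'=\ln(4/k)+O(k^2\ln k)$, and these expansions may be differentiated. Hence
\begin{equation}
\int_{k_0}^1(k^{-2}-1)\,\frac{(1+k^2)II'}{6\pi}\,dk=\frac{\mathcal F(k_0)}{6\pi}=\frac{\ln(4/k_0)-1}{12k_0}+o(1).
\label{part1}
\end{equation}

For the logarithmic term we integrate by parts, using $k^{-2}-1=-d(m^2)/dk$:
\begin{align}
\int_{k_0}^1(k^{-2}-1)\ln\frac{k}{4(1-k^2)}\,dk
&=\frac{(1-k_0)^2}{k_0}\ln\frac{k_0}{4(1-k_0^2)}+\int_{k_0}^1\Big(\frac1{k^2}-\frac2k+\frac4{1+k}-1\Big)dk\nonumber\\
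&=\frac{1-\ln(4/k_0)}{k_0}+8\ln2-2+o(1).
\label{part2}
\end{align}
We add one twelfth of Eq.~(\ref{part2}) to Eq.~(\ref{part1}). The divergent terms cancel, leaving $c_2=(4\ln2-1)/6$.

\subsection{Heat}

We use Jacobi's identity $1+24\,\mathcal E=\theta_2^4+\theta_3^4=(1+k^2)(2I/\pi)^2$, in which the nome is $e^{-\eta}$ \cite{borwein}. Equations~(\ref{dsdeta}) and (\ref{Tm}) give $ds=\eta\,d\mathcal E$ and $\eta T/T_H=\pi^2/(2\sqrt k\,I)$. Hence
\begin{equation}
-\frac1{T_H}\int_0^\infty m^2Ts'\,dm=\frac16\int_0^1\frac{(1-k)^2}{k^{3/2}}\Big[kI+(1+k^2)\frac{dI}{dk}\Big]dk .
\label{heat}
\end{equation}
Insert $I=\frac\pi2\sum_{j\ge0}a_jk^{2j}$, where $a_j=16^{-j}\binom{2j}{j}^2$. The bracket becomes
\begin{equation}
\frac\pi2\sum_{j\ge0}a_j\,\frac{(2j+1)(4j+3)}{2j+2}\,k^{2j+1}.
\end{equation}
All terms are positive, so we may integrate term by term, using $\int_0^1(1-k)^2k^{2j-1/2}dk=16/[(4j+1)(4j+3)(4j+5)]$. The right side of Eq.~(\ref{heat}) is then
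\begin{equation}
\frac{2\pi}3\sum_{j\ge0}\frac{(2j+1)\,a_j}{(j+1)(4j+1)(4j+5)}
=\frac{2\pi}3\sum_{j\ge0}(z_{j+1}-z_j),\qquad z_j=\frac{4j(2j+1)}{3(4j+1)}\,a_j .
\end{equation}
The telescoping uses $a_{j+1}/a_j=(2j+1)^2/(2j+2)^2$ and
$(2j+1)(2j+3)(4j+1)-4j(j+1)(4j+5)=3$.
Since $z_0=0$ and $ja_j\to1/\pi$, the sum is $2/(3\pi)$. The integral (\ref{heat}) therefore equals $4/9$.

\end{document}
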